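\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}\newcommand{\p}{\mathfrak p}\newcommand{\kk}{\mathfrak k}
\newcommand{\En}{\mathcal E}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\Hess}{Hess}
\newtheorem{main}{Theorem}\newtheorem{maincor}[main]{Corollary}
\newtheorem*{defi}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{On L\'evy's Brownian field indexed by\\ non-compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
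\maketitle

\section*{Introduction}

This paper is about the existence of a Brownian motion whose parameter ranges over
a non-compact Riemannian manifold. Manifolds are always connected and complete, and
$d$ is the geodesic distance.

\begin{defi}
A \emph{L\'evy's Brownian field} on a metric space $(X,d)$ is a real centered
Gaussian process $(B_x)_{x\in X}$, equal to zero at some point, such that
$$\E[|B_x-B_y|^2]=d(x,y)\ ,\qquad x,y\in X\ .$$
\end{defi}

Such a field exists on Euclidean spaces (Schoenberg \cite{Sch}) and on round spheres
(L\'evy \cite{Le}), and Gangolli \cite{Ga} took up the existence problem on
homogeneous spaces. Among the irreducible symmetric spaces of non-compact type the
answer is known. It is positive for the real and complex hyperbolic spaces (Faraut
and Harzallah \cite{FH}, see also \cite{TKU}), and negative for all the others
because of Kazhdan's property (T). This obstruction says nothing about amenable
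groups such as Nil and Sol. Moreover, a homogeneous space usually has many invariant
metrics and no explicit formula for its distance.

$\bullet$ Which non-compact homogeneous manifolds carry L\'evy's Brownian field?

Let us call a homogeneous Riemannian manifold \emph{unimodular} if its isometry group
is unimodular. This class contains every homogeneous manifold with a quotient of
finite volume, and every left-invariant metric on a unimodular Lie group. For these
spaces we give a complete answer.

\begin{main}\label{T1}
A non-compact unimodular homogeneous Riemannian manifold carries L\'evy's Brownian
field if and only if it is, up to scaling, a Euclidean space, a real hyperbolic space
or a complex hyperbolic space.
\end{main}

\begin{maincor}\label{C1}
a) Exactly three of Thurston's eight geometries carry L\'evy's Brownian field, namely
$\R^3$, $\mathbb S^3$ and $\mathbb H^3$.

b) A non-compact connected unimodular Lie group with a left-invariant Riemannian
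metric carries the field if and only if it is isometric to $\R^n$. In particular, no
left-invariant Riemannian metric works on a non-compact group which is semisimple, or
nilpotent and not abelian.
\end{maincor}

The first step of the proof does not use homogeneity. Recall that a \emph{line} is a
geodesic, defined on $\R$, which minimizes between any two of its points.

\begin{main}\label{T2}
If a non-compact Riemannian manifold carries L\'evy's Brownian field, then all its
geodesics are lines. In particular it is diffeomorphic to $\R^n$ and has no conjugate
points.
\end{main}

$\bullet$ Which homogeneous manifolds have no conjugate points?

The answer we need is a purely geometric statement.

\begin{main}\label{T3}
A simply connected unimodular homogeneous Riemannian manifold without conjugate
points is the Riemannian product of a Euclidean space and a symmetric space of
non-compact type (either factor may be a point).
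\end{main}

\subsection*{Related works}

Most known obstructions, apart from property (T), come from compactness or from
closed geodesics. Hjorth, Kokkendorff and Markvorsen \cite{HKM} proved that a compact
manifold of dimension at least two carrying the field is simply connected. Baldi and
Rossi \cite{BR} excluded the bi-invariant metrics of $SO(n)$ and $SU(n)$, $n\ge3$.
Venet \cite{V1,V2} excluded cylinders and gave a necessary condition in the presence
of a minimal closed geodesic. He argues by perturbing a critical configuration of
points, and \S\ref{S2} also perturbs points, but it needs no closed geodesic. On the
positive side, Morozova and Chentsov \cite{MC} built the field on simply connected
surfaces of non-positive curvature. See \cite{BMS} for a survey.

Under the stronger assumption of non-positive curvature, Theorem \ref{T3} goes back
to Heintze \cite{He} and Azencott and Wilson \cite{AW}. For compact manifolds without
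conjugate points, algebraic restrictions on the fundamental group are due to Croke
and Schroeder \cite{CS} and to Ivanov and Kapovitch \cite{IK}. Here we have neither
convexity of the distance nor a lattice. We replace them with an explicit shortcut,
whose length is estimated through the multiplicative ergodic theorem
(Lemma \ref{bounded}).

The plan is as follows. In \S\ref{S1} we collect some known facts. Theorem \ref{T2}
is proved in \S\ref{S2}, and Riemannian products are treated in \S\ref{S3}.
Theorem \ref{T3} is proved in \S\ref{S4}, and in \S\ref{S5} we deduce the
classification.

\section{Some elementary facts}\label{S1}

\subsection{Distances of negative type}

Denote by $\mathcal M_0(X)$ the space of compactly supported signed measures on $X$
with total mass zero. L\'evy's Brownian field exists on $(X,d)$ if and only if $d$ is
of \emph{negative type} \cite{Sch,Ga}, that is
\begin{equation}\label{neg}
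\iint d(x,y)\,d\alpha(x)\,d\alpha(y)\le0\ ,\qquad \alpha\in\mathcal M_0(X)\ .
\end{equation}
By approximation, it is enough to test finitely supported measures. Moreover $d^2$
satisfies \eqref{neg} if and only if $X$ is isometric to a subset of a Hilbert space
\cite{Sch}.

On $\R^n$ we have $|x|=c_n\int(1-\cos\langle\xi,x\rangle)|\xi|^{-n-1}d\xi$ with
$c_n>0$. Hence, for $\alpha\in\mathcal M_0(\R^n)$,
\begin{equation}\label{energy}
\En(\alpha):=-\iint|x-x'|\,d\alpha(x)\,d\alpha(x')
=c_n\int_{\R^n}\frac{|\widehat\alpha(\xi)|^2}{|\xi|^{n+1}}\,d\xi<+\infty\ .
\end{equation}

\subsection{Unimodular groups and linear cocycles}

A locally compact group is unimodular as soon as it contains a lattice, or a closed
cocompact unimodular subgroup. This accounts for the examples listed before
Theorem \ref{T1}.

We shall use Oseledets' theorem \cite{Os} in the form given by Kaimanovich \cite{Ka}.
Let $\phi_t$ be a continuous flow on a compact space preserving a probability
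$\sigma$, and let $W$ be a Euclidean space. Let $A(t,v)\in GL(W)$ be a continuous
cocycle, i.e. $A(t+s,v)=A(s,\phi_tv)A(t,v)$. Then for $\sigma$-a.e. $v$ there is a
positive definite symmetric operator $\Lambda=\Lambda(v)$ such that, as $t\to+\infty$,
\begin{equation}\label{osel}
\|A(t,v)\Lambda^{-t}\|\le e^{o(t)}\ ,\qquad \|\Lambda^{t}A(t,v)^{-1}\|\le e^{o(t)}\ .
\end{equation}

\section{Cut points}\label{S2}

In this section $M$ is an $n$-dimensional Riemannian manifold whose distance is of
negative type. Fix $p\ne q$ in $M$, set $L:=d(p,q)$ and identify both $T_pM$ and
$T_qM$ with $\R^n$ isometrically. Let $\Sigma\subset\R^n\times\R^n$ be the compact
set of the pairs
$$(v,u)=(\gamma'(0),-\gamma'(L))\ ,$$
where $\gamma$ is a minimizing unit speed geodesic from $p$ to $q$. Each of the unit
vectors $v,u$ determines $\gamma$, and therefore the other one.

For a non-empty compact convex set $F\subset\R^n\times\R^n$, consider the support
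function
$$h_F(x,y):=\max_{(v,u)\in F}\big(\langle v,x\rangle+\langle u,y\rangle\big)\ .$$
We say that $F$ is \emph{admissible} if
\begin{equation}\label{adm}
\Big(\iint h_F(x,y)\,d\alpha(x)\,d\beta(y)\Big)^2\le\En(\alpha)\En(\beta)\ ,
\qquad\alpha,\beta\in\mathcal M_0(\R^n)\ .
\end{equation}
Here again it suffices to test finitely supported measures.

\begin{lemma}\label{faces}
The set $F_0:=\conv\Sigma$ is admissible, and every exposed face of an admissible set
is admissible.
\end{lemma}

\begin{proof}
Set $p_\eps=\exp_p(\eps x)$ and $q_\eps=\exp_q(\eps y)$. As $\eps\downarrow0$,
\begin{equation}\label{firstvar}
d(p_\eps,q_\eps)=L-\eps h_{F_0}(x,y)+o(\eps)\ .
\end{equation}
Indeed, the first variation formula along each minimizing geodesic from $p$ to $q$
gives the inequality $\le$. Conversely, along any sequence $\eps\to0$, a subsequence
of minimizing geodesics from $p_\eps$ to $q_\eps$ converges to a minimizing geodesic,
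with some $(v,u)\in\Sigma$. Moving their endpoints back to $p$ and $q$, the same
formula gives
$L\le d(p_\eps,q_\eps)+\eps(\langle v,x\rangle+\langle u,y\rangle)+o(\eps)$.

We also have $d(\exp_p\eps x,\exp_p\eps x')=\eps|x-x'|+o(\eps)$, and the same holds at
$q$. Let $\alpha,\beta\in\mathcal M_0(\R^n)$ be finitely supported and $t\in\R$. Apply
\eqref{neg} to the sum of the images of $\alpha$ and $t\beta$ under
$x\mapsto\exp_p\eps x$ and $y\mapsto\exp_q\eps y$. The constant $L$ in
\eqref{firstvar} gives no contribution, since the masses vanish. Dividing by $\eps$
and letting $\eps\to0$, we find
$$\En(\alpha)+2t\iint h_{F_0}\,d\alpha\,d\beta+t^2\En(\beta)\ge0\ ,\qquad t\in\R\ ,$$
which is \eqref{adm} for $F_0$.

Now let $F$ be admissible and let $F'$ be its face exposed by $(x_0,y_0)$. Then
\cite[Theorem 1.7.2]{Schn}
$$h_{F'}(x,y)=\lim_{\eps\downarrow0}
\frac{h_F(x_0+\eps x,y_0+\eps y)-h_F(x_0,y_0)}{\eps}\ .$$
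The map $x\mapsto x_0+\eps x$ multiplies $\En$ by $\eps$. So it is enough to apply
\eqref{adm} to the images of $\alpha$ and $\beta$ under $x\mapsto x_0+\eps x$ and
$y\mapsto y_0+\eps y$, and to divide by $\eps^2$.
\end{proof}

Let $\pi(v,u):=v$ be the projection onto the first factor.

\begin{lemma}\label{span}
Let $\Sigma'\subset\Sigma$ be a compact set with at least two points. If
$F=\conv\Sigma'$ is admissible, then $\pi(F)$ has non-empty interior in $\R^n$.
\end{lemma}

\begin{proof}
Otherwise $\pi(F)$ lies in a hyperplane $\langle v,e\rangle=c$, with $|e|=1$, so that
$$h_F(x+se,y)=h_F(x,y)+cs\ ,\qquad s\in\R\ .$$
Let $\alpha_A$ be the convolution of $\alpha\in\mathcal M_0(\R^n)$ with the uniform
probability on $\{se:|s|\le A\}$. Replacing $\alpha$ with $\alpha_A$ does not change
the left-hand side of \eqref{adm}. On the other hand
$$\widehat{\alpha_A}(\xi)=\widehat\alpha(\xi)\,
\frac{\sin A\langle\xi,e\rangle}{A\langle\xi,e\rangle}\ ,$$
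hence $\En(\alpha_A)\to0$ as $A\to+\infty$, by \eqref{energy} and dominated
convergence. Therefore the left-hand side of \eqref{adm} is always zero. The choice
$\alpha=\delta_x-\delta_0$, $\beta=\delta_y-\delta_0$ gives
$$h_F(x,y)=h_F(x,0)+h_F(0,y)\ .$$
Take two distinct points $(v,u),(v',u')\in\Sigma'$, so that $u\ne u'$. Then
$h_F(v,0)=h_F(0,u')=1$, whence $h_F(v,u')=2$. As $\Sigma'$ consists of pairs of unit
vectors, this forces $(v,u')\in\Sigma'$. This is impossible, because $v$ determines
$u$.
\end{proof}

\begin{prop}\label{two}
If $p$ and $q$ are joined by two distinct minimizing geodesics, then $M$ is compact.
\end{prop}

\begin{proof}
Consider the sets obtained from $F_0$ by passing to an exposed face finitely many
times. They are admissible by Lemma \ref{faces}, and each of them is the convex hull
of its intersection with $\Sigma$. Since $F_0$ is not a point, we can choose among
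them a set $F$ of minimal positive dimension. Every point of the relative boundary of
$F$ lies in a proper exposed face, which by minimality is a single point. Hence the
relative boundary of $F$ is contained in $\Sigma$.

By Lemma \ref{span}, $\pi$ maps the affine hull of $F$ onto $\R^n$, so it maps the
relative interior of $F$ into the interior of $\pi(F)$. It follows that the boundary
of $\pi(F)$ is contained in $\pi(\Sigma)$, and thus in the unit sphere. Now $\pi(F)$
is a compact convex subset of the unit ball with non-empty interior, so it must be
the whole ball. Therefore $\pi(\Sigma)$ is the whole unit sphere.

This means that every unit speed geodesic from $p$ reaches $q$ at time $L$. None of
them minimizes beyond this time, because $q$ is reached by more than one minimizing
geodesic. So $M$ is the closed ball of center $p$ and radius $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
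Fix $p\in M$. By Proposition \ref{two}, for every $q$ there is exactly one
$\ell(q)\in T_pM$ with $\exp_p\ell(q)=q$ and $|\ell(q)|=d(p,q)$. The map $\ell$ is
injective, and it is continuous by uniqueness. By invariance of domain its image is
open. This image is also the closed set $\{w:d(p,\exp_pw)=|w|\}$, so it is all of
$T_pM$. As $p$ is arbitrary, all geodesics are lines. A line has no conjugate points,
so the bijection $\exp_p$ is a diffeomorphism.
\end{proof}

\section{Products}\label{S3}

\begin{prop}\label{prod}
Let $(Y,d)$ be a metric space. If the distance $\sqrt{d(y,y')^2+(t-t')^2}$ on
$Y\times\R$ is of negative type, then $Y$ is isometric to a subset of a Hilbert space.
\end{prop}

\begin{proof}
Let $y_1,\dots,y_m\in Y$ and $\xi_1,\dots,\xi_m\in\R$ with $\sum_i\xi_i=0$. Apply
\eqref{neg} to the product of $\sum_i\xi_i\delta_{y_i}$ with the uniform probability
on $[0,A]$. We get $\sum_{i,j}\xi_i\xi_j\Phi_A(d(y_i,y_j))\le0$, where
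$$\Phi_A(r):=\frac2A\int_0^A\sqrt{r^2+t^2}\,\Big(1-\frac tA\Big)dt\ .$$
For fixed $r$ we have $\sqrt{r^2+t^2}-t=r^2/(2t)+O(t^{-3})$ as $t\to+\infty$. Hence
$$\Phi_A(r)-\Phi_A(0)=\frac{r^2\log A+O(1)}{A}\ .$$
The term $\Phi_A(0)$ does not contribute to the sum. Multiplying by $A/\log A$ and
letting $A\to+\infty$, we obtain $\sum_{i,j}\xi_i\xi_jd(y_i,y_j)^2\le0$.
\end{proof}

\begin{cor}\label{prodcor}
Let $M=M_1\times M_2$ be a non-compact Riemannian product with factors of positive
dimension. If $M$ carries L\'evy's Brownian field, then it is a Euclidean space.
\end{cor}

\begin{proof}
By Theorem \ref{T2} the geodesics of both factors are lines, so $M$ contains an
isometric copy of $M_1\times\R$. By Proposition \ref{prod}, $M_1$ is isometric to a
subset of a Hilbert space. Its geodesics are then straight lines, so this subset is
an affine subspace (compare with \cite{FLH}). The same holds for $M_2$.
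\end{proof}

\section{Homogeneous spaces without conjugate points}\label{S4}

In this section $M$ is a unimodular homogeneous manifold of positive dimension, all
of whose geodesics are lines. Let $G$ be the identity component of $\Isom(M)$, and
$K$ the (compact) stabilizer of a point $o$. Choose an $\Ad(K)$-invariant
decomposition $\g=\kk\oplus\p$, identify $\p$ with $T_oM$, and denote by $X_\p$ the
$\p$-component of $X\in\g$. We also regard $X$ as a Killing field on $M$. Since the
action is effective, $\kk$ contains no non-zero ideal of $\g$.

\subsection{The geodesic flow}

Let $S$ be the unit sphere of $\p$ and $\sigma$ its uniform probability. The geodesic
with initial velocity $v\in S$ can be written as $\gamma(t)=g_v(t)o$, where $g_v(0)$
is the identity and
$$g_v(t)^{-1}g_v'(t)=:\phi_tv\in S\ .$$

\begin{lemma}\label{liou}
The maps $\phi_t$ form a flow on $S$ which preserves $\sigma$, and
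$g_v(t+s)=g_v(t)\,g_{\phi_tv}(s)$.
\end{lemma}

\begin{proof}
Write $v(t)=\phi_tv$. For every $X\in\g$ the quantity
$\langle X,\gamma'(t)\rangle=\langle(\Ad(g_v(t))^{-1}X)_\p,v(t)\rangle$ is constant.
Differentiating, we obtain the Euler equation
$$v'=\sum_j\langle[v,e_j]_\p,v\rangle\,e_j\ ,$$
where $(e_j)$ is an orthonormal basis of $\p$. It is autonomous, which gives the flow
and cocycle identities. Since $[v,\kk]\subset\p$, the divergence of the right-hand
side is
$$\sum_j\langle[v,e_j]_\p,e_j\rangle=\tr\ad v\ ,$$
and this vanishes because $G$ is unimodular. So the equation preserves both Lebesgue
measure and $|v|$, and therefore $\sigma$.
\end{proof}

\subsection{Abelian ideals}

Throughout this subsection $W$ is a minimal non-zero ideal of $\g$, and we assume that
it is abelian. The group $H:=\Ad(G)|_W$ acts irreducibly on $W$. We fix a Euclidean
norm on $W$.

\begin{lemma}\label{dist}
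If $H$ is unbounded, there is $C>0$ such that
$$d(o,\exp(w)o)\le C\log(2+|w|)\ ,\qquad w\in W\ .$$
\end{lemma}

\begin{proof}
We first recall a classical argument of Burnside. The linear span of $H$ is an algebra
acting faithfully and irreducibly on $W$. So it is semisimple, and the form
$(a,b)\mapsto\tr(ab)$ is non-degenerate on it. Choose a basis $(h_i)$ of this algebra
inside $H$. If all the eigenvalues of all the elements of $H$ had modulus one, the
coordinates $\tr(hh_i)$, $h\in H$, would be bounded, and so would be $H$.

Hence some element of $H$ has a non-zero \emph{stable subspace}, i.e. a subspace
which its positive powers contract exponentially. The translates of this subspace
span $W$. So $W=W_1+\dots+W_r$, where $W_i$ is the stable subspace of $\Ad(g_i)|_W$
for some $g_i\in G$. Given $w\in W_i$, there is $j\le C\log(2+|w|)$ such that
$|\Ad(g_i)^jw|\le1$. From
$$\exp(w)=g_i^{-j}\exp(\Ad(g_i)^jw)\,g_i^j$$
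we get $d(o,\exp(w)o)\le2j\,d(o,g_io)+C$. A general $w$ is a sum of vectors
$w_i\in W_i$ with $|w_i|\le C|w|$, and $\exp(w)=\prod_i\exp(w_i)$ because $W$ is
abelian.
\end{proof}

The next lemma is the main point. If $H$ were unbounded, almost every geodesic could
be shortened by suppressing its motion along $W$ and making up for it at the two ends.

\begin{lemma}\label{bounded}
The group $H$ is bounded.
\end{lemma}

\begin{proof}
Suppose not. The subspace $W_\p:=\{w_\p:w\in W\}$ is not zero. Choose a linear map
$P:\p\to W$ such that $(Pv)_\p$ is the orthogonal projection of $v$ onto $W_\p$, and
set $f(v):=|(Pv)_\p|$. Then $\int_Sf^2d\sigma>0$.

By Lemma \ref{liou}, $A(t,v):=\Ad(g_v(t))^{-1}|_W$ is a cocycle over a measure
preserving flow. Fix $v$ such that \eqref{osel} holds, and write $g(t)$, $A(t)$, $v(t)$
for $g_v(t)$, $A(t,v)$, $\phi_tv$. Let $\gamma(t)=g(t)o$.

\emph{Step 1: a shorter path.} Define
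$$u(t):=\int_0^tA(s)^{-1}Pv(s)\,ds\in W\ ,\qquad
\widetilde g(t):=\exp(-u(t))\,g(t)\ ,\qquad c(t):=\widetilde g(t)o\ .$$
Since $W$ is abelian,
$$\widetilde g(t)^{-1}\widetilde g'(t)=v(t)-A(t)u'(t)=v(t)-Pv(t)\ .$$
So the speed of $c$ is $\sqrt{1-f(v(t))^2}\le1-\frac12f(v(t))^2$. As $c(0)=o$,
\begin{equation}\label{short}
d(o,c(T))\le T-\frac12\int_0^Tf(v(t))^2\,dt\ .
\end{equation}

\emph{Step 2: splitting the error.} Set $z(s):=\Lambda^sA(s)^{-1}Pv(s)$. By
\eqref{osel}, $\sup_{0\le s\le T}|z(s)|\le e^{o(T)}$. Write $z=z_++z_-$, where $z_+$ is
the component along the eigenspaces of $\Lambda$ with eigenvalue $\ge1$. Then
$u(T)=u_++u_-$, where
$$u_\pm:=\int_0^T\Lambda^{-s}z_\pm(s)\,ds\ .$$
Clearly $|u_+|\le e^{o(T)}$. Using \eqref{osel} once more,
$$|A(T)u_-|\le\|A(T)\Lambda^{-T}\|\int_0^T|\Lambda^{T-s}z_-(s)|\,ds\le e^{o(T)}\ .$$
By Lemma \ref{dist} we have therefore
\begin{equation}\label{ends}
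\begin{aligned}
d(o,\exp(u_+)o)&=o(T)\ ,\\
d(\exp(-u_-)\gamma(T),\gamma(T))&=d(\exp(-A(T)u_-)o,o)=o(T)\ .
\end{aligned}
\end{equation}

\emph{Step 3: conclusion.} Note that $\exp(u_+)c(T)=\exp(-u_-)\gamma(T)$. Join $o$ to
$\gamma(T)$ through the two points $\exp(u_+)o$ and $\exp(u_+)c(T)$. Since $\gamma$ is
a line, \eqref{short} and \eqref{ends} give
$$T=d(o,\gamma(T))\le T-\frac12\int_0^Tf(\phi_tv)^2\,dt+o(T)\ .$$
Thus $\frac1T\int_0^Tf(\phi_tv)^2dt\to0$ for $\sigma$-a.e. $v$. Integrating in $v$, the
invariance of $\sigma$ and dominated convergence give $\int_Sf^2d\sigma=0$, a
contradiction.
\end{proof}

In non-positive curvature, Killing fields of bounded length are parallel (Wolf
\cite{Wo}). To reach the same conclusion for $W$, we adapt Berger's classical study of
a Killing field at an extremum of its length (see \cite{Pe}).

\begin{lemma}\label{parallel}
The elements of $W$ are parallel vector fields.
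\end{lemma}

\begin{proof}
By Lemma \ref{bounded}, $W$ has an $H$-invariant inner product $(\cdot,\cdot)$. For
$x\in M$, define the symmetric operator $Q_x$ on $W$ by $(Q_xX,X)=|X(x)|^2$. Then
$Q_{gx}=\Ad(g)Q_x\Ad(g)^{-1}$. So the spectrum of $Q_x$ does not depend on $x$, and the
eigenspace $E_x$ of the largest eigenvalue $a>0$ depends smoothly on $x$.

Fix $x\in M$ and $X\in E_x$ with $(X,X)=1$. The function $|X|^2$ attains its maximum
$a$ at $x$, and hence at every point of the orbit $c(t)=\exp(tX)x$. Every Killing field
satisfies \cite{Pe}
$$\nabla_XX=-\tfrac12\nabla|X|^2\ ,\qquad
\langle R(Y,X)X,Y\rangle=|\nabla_YX|^2-\tfrac12\Hess|X|^2(Y,Y)\ .$$
Therefore $c$ is a geodesic, and along $c$ both $|\nabla_YX|^2$ and
$-\frac12\Hess|X|^2(Y,Y)$ are non-negative.

Let $Y$ be a parallel unit field along $c$. Since $c$ is a line, the second variation
formula gives
$$\int\varphi^2\langle R(Y,c')c',Y\rangle\,dt\le\int(\varphi')^2\,dt$$
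for every compactly supported Lipschitz function $\varphi$. Take $\varphi=1$ on
$[-T,T]$, decreasing linearly to $0$ at $\pm2T$, and let $T\to+\infty$. The curvature
term, being non-negative, must vanish. Hence
\begin{equation}\label{vanish}
\nabla X(x)=0\ ,\qquad\Hess|X|^2(x)=0\ .
\end{equation}

Suppose that $E_x\ne W$, and let $b>0$ be the gap between the two largest distinct
eigenvalues. By \eqref{vanish}, as $y\to x$,
$$b\,\operatorname{dist}(X,E_y)^2\le a-|X(y)|^2=o(d(x,y)^2)\ .$$
This holds for every unit vector $X\in E_x$, so the map $y\mapsto E_y$ has zero
differential at $x$. As $x$ is arbitrary, $E_x$ is constant and thus $H$-invariant,
which contradicts irreducibility. So $E_x=W$ for every $x$, and \eqref{vanish} gives
$\nabla X=0$ for all $X\in W$.
\end{proof}

\subsection{The center}

Busemann functions are used in a similar way in \cite{IK} to study centralizers.

\begin{lemma}\label{center}
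If $G$ is semisimple, its center is trivial.
\end{lemma}

\begin{proof}
Let $z$ be a non-trivial central element. By transitivity, $D:=d(x,zx)>0$ does not
depend on $x$. Let $\gamma_x$ be the unit speed line with $\gamma_x(0)=x$ and
$\gamma_x(D)=zx$. If $y=\gamma_x(D/2)$, the path from $y$ to $zy$ that follows
$\gamma_x$ and then $z\gamma_x$ has length $D=d(y,zy)$. So it has no corner, and
$z\gamma_x(t)=\gamma_x(t+D)$ for every $t$.

The Busemann function $b_x(y):=\lim_{t\to+\infty}(d(y,\gamma_x(t))-t)$ is
$1$-Lipschitz, and $b_x(zy)=b_x(y)-D$. Hence $b_x(\gamma_y(t))=b_x(y)-t$ for
$0\le t\le D$, and $\nabla b_x(y)=-\gamma_y'(0)$ wherever $b_x$ is differentiable.
This vector does not depend on $x$, so the functions $b_x$ differ from each other by
constants.

Since $z$ is central, $g\gamma_x=\gamma_{gx}$ and $b_o\circ g=b_{g^{-1}o}$ for all
$g\in G$. Therefore $\chi(g):=b_o-b_o\circ g$ is a constant, and $\chi:G\to\R$ is a
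homomorphism with $\chi(z)=D\ne0$. This is impossible, because a connected semisimple
Lie group equals its commutator subgroup.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

In a simply connected manifold without conjugate points every exponential map is a
diffeomorphism, so all geodesics are lines. By de Rham's theorem the manifold is a
product $\R^k\times M$, where $M$ has no non-zero parallel vector field, and its
isometry group is $\Isom(\R^k)\times\Isom(M)$. Thus $M$ is either a point, or it
satisfies the assumptions of this section.

In the latter case $\g$ has no non-zero abelian ideal, since such an ideal would
contain a minimal one, to which Lemma \ref{parallel} applies. So $G$ is semisimple. By
Lemma \ref{center} it is a product of simple groups $G_i$ with trivial center.

Let $K'\supset K$ be a maximal compact subgroup. The manifolds $M=G/K$ and $G/K'$ are
both contractible, hence so is the closed manifold $K'/K$. Therefore $K=K'=\prod_iK_i$,
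with $K_i$ maximal compact in $G_i$. No $G_i$ is compact, because the action is
effective. The tangent spaces of the symmetric spaces $G_i/K_i$ are irreducible and
pairwise inequivalent $K$-modules. So every $G$-invariant metric on
$M=\prod_iG_i/K_i$ is a product of symmetric metrics.\qed

\section{The classification}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
The field exists on Euclidean spaces by \cite{Sch}, and on real and complex hyperbolic
spaces by \cite{FH}.

Conversely, let $M$ be a non-compact unimodular homogeneous manifold carrying the
field. By Theorems \ref{T2} and \ref{T3}, $M$ is the product of a Euclidean space and
some irreducible symmetric spaces of non-compact type. By Corollary \ref{prodcor},
either $M$ is Euclidean, or $M=G/K$ is irreducible, with $G$ simple.

In the second case $g\mapsto d(o,go)$ is an unbounded continuous function on $G$, and
it is conditionally of negative type by \eqref{neg}. By the Delorme--Guichardet
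theorem, no such function exists on a group with property (T). By the theorems of
Kazhdan and Kostant, a connected non-compact simple Lie group has property (T) unless
it is locally isomorphic to some $SO(m,1)$ or $SU(m,1)$ (see \cite{BHV} for these
results). Hence $M$ is a real or complex hyperbolic space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
a) The eight geometries have compact quotients, so they are unimodular. The only
compact one is $\mathbb S^3$, which carries the field \cite{Le,Ga}. Theorem \ref{T1}
applies to the other seven.

b) By Theorem \ref{T1}, we only have to rule out a connected unimodular group $N$
acting simply transitively on a hyperbolic space $G/K$. Such an $N$ would be closed
and cocompact in the simple group $G$. Both groups being unimodular, $G/N$ would have
a finite invariant measure. By Borel's density theorem \cite{Fu}, the Lie algebra of
$N$ would then be an ideal of $\g$, whereas $0<\dim N<\dim G$.

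Finally, a group with a flat left-invariant metric is solvable, and it is abelian if
it is nilpotent \cite{Mi}.
\end{proof}

\section{Final remarks}

\begin{remark}
Theorem \ref{T2} also has consequences without homogeneity. Let $M$ be non-compact and
carry L\'evy's Brownian field. Then $M$ is isometric to $\R^n$ in each of the following
cases.

a) The Ricci curvature is non-negative. Indeed $M$ contains a line, so it splits off a
factor $\R$ \cite{CG}, and Corollary \ref{prodcor} applies.

b) $M$ is $\R^n$ with a $\mathbb Z^n$-periodic metric. Indeed a Riemannian torus
without conjugate points is flat \cite{BI}.

c) $M$ is $\R^n$ with a metric which is Euclidean outside a compact set. Indeed such a
metric is flat if it has no conjugate points \cite{Cr}.

So the existence of L\'evy's field on $\R^n$ is destroyed by every non-flat periodic or
compactly supported perturbation of the metric, however small.
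\end{remark}

\begin{remark}
Unimodularity enters only through Lemma \ref{liou}. It cannot be dropped from
Theorem \ref{T3}, since there are homogeneous manifolds of negative curvature which are
not symmetric. Theorem \ref{T2} and Corollary \ref{prodcor} apply to non-unimodular
homogeneous manifolds as well, but we have not determined which of these carry
L\'evy's Brownian field.
\end{remark}

\end{document}
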